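\documentclass[reqno]{amsart}
\usepackage{amssymb,booktabs,enumitem}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\nb}{\bar\nabla}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Superintegrable systems with a magnetic field]
{Second order superintegrable systems with a magnetic field in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
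We prove that a classical system with non-zero magnetic field on a Riemannian
surface is second order superintegrable only if the field, the electrostatic
potential and the curvature are all constant. In the Euclidean plane we prove
the same for quantum systems. This completes a classification begun by Bérubé
and Winternitz and answers a question of Ekelchik and Marchesiello. The proofs
work with the pencil spanned by two integrals and with its determinant. In the
plane, the magnetic field turns out to be governed by the projective variety
with which Kress and Schöbel classified superintegrable scalar potentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Superintegrable systems in magnetic fields}

The motion of a charged particle on a surface is determined by a metric, an
electrostatic potential $W$ and a magnetic field $B$. The system is called
second order superintegrable if it has, besides the energy, two independent
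integrals that are at most quadratic in the momenta.

For $B=0$ such systems are plentiful and well understood. The metrics that
occur were found by Koenigs \cite{Koenigs}, and in the plane the potentials
include the oscillator, the Kepler potential and their multi-parameter
deformations \cite{MPW}. For $B\ne0$ the only example known in the Euclidean
plane is the Landau system, in which $B$ and $W$ are constant. Its analogues on
the sphere and on the hyperbolic plane are superintegrable as well.

\subsection{Motivation}

Quadratic integrals in the presence of a magnetic field have been studied since
the work of Dorizzi, Grammaticos, Ramani and Winternitz \cite{DGRW}, and large
families with one such integral are known \cite{DGRW,MS,VY}. A quadratic
integral no longer implies separation of variables, so the usual route to
superintegrable systems is closed.

Ekelchik and Marchesiello \cite{EM} state the resulting problem as follows:
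is the Landau system the only second order superintegrable system with a
magnetic field in the Euclidean plane? The question makes sense in classical
and in quantum mechanics. The two versions are different, because the quantum
determining equations contain an extra term and have solutions that depend on
Planck's constant \cite{BW}.

\subsection{Results}

We answer both versions affirmatively.

In the classical case we prove more, since we allow an arbitrary Riemannian
metric. If a system with $B\not\equiv0$ on a connected surface is second order
superintegrable, then $B$, $W$ and the Gaussian curvature are constant
(Theorem~\ref{thm:classical}). In particular, no Koenigs surface of
non-constant curvature carries such a system.

In the quantum case we prove that on a connected open subset of the Euclidean
plane $B$ and $W$ must be constant (Theorem~\ref{thm:quantum}). They are allowed
to depend on $\hbar$.

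Both results are local and assume only smoothness. Section~\ref{sec:limits}
shows that they fail for integrals of higher order, and that the quantum result
fails on curved surfaces.

\subsection{Comparison to prior work}

Bérubé and Winternitz \cite{BW} settled the planar problem, classical and
quantum, when one integral is of first order or of Cartesian or polar type.
Ekelchik and Marchesiello \cite{EM} treat the classical planar problem when one
integral is of parabolic type and the other is either parabolic, or elliptic in
a special relative position. In one of their cases, multivalued integrals are
discarded by a global assumption. The general position is left open there.

The leading terms of two integrals span a point in a six-dimensional
Grassmannian, and all these cases together form a nowhere dense subset of it.
Our proofs cover every point and do not use the results of \cite{BW,EM}. The
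rows $\langle z,iz\rangle$ and $\langle z,z^2+A\rangle$ of
Table~\ref{tab:fields} already appear in \cite{EM}.

\subsection{Prospects}

We do not classify quantum systems on curved surfaces. There, besides the Landau
systems, one has the Hodge Laplacians of Remark~\ref{rem:hodge}, and we do not
know whether these are all. Indefinite metrics and higher dimensions are not
treated either.

\subsection{Method}

The guiding idea is taken from Kress and Schöbel \cite{KS}, who consider $B=0$.
They replace two integrals by the pencil which their leading terms span, and
solve for the second derivatives of the potential by Cramer's rule. The
integrability conditions then become algebraic equations on the pencil, and
these force its determinant $D$ to split into linear factors.

We apply this elimination to the equations that contain $B$. On a general
surface it produces a holomorphic determinant, which supplies coordinates in
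which the classical equations can be solved. This is done in
Section~\ref{sec:classical}.

In the plane it produces the linear system of \cite{KS} with the factor $3/2$
replaced by $2$. The integrability conditions are unchanged, and $B$ can be
singular only along lines contained in $D=0$. This determines the possible
fields in Section~\ref{sec:fields}. In Section~\ref{sec:quantum} we eliminate
$W$ and exclude each non-constant field by its behaviour at infinity or at a
singular line.

\section{Preliminaries}

\subsection{Magnetic systems}

Let $M$ be a connected oriented Riemannian surface with Gaussian curvature $\K$,
and let $B$ and $W$ be smooth real functions on $M$. We use isothermal
coordinates $z=x+iy$, $w=\bar z$, in which the metric is $\lambda\,dz\,dw$.
Subscripts denote partial derivatives, except on momenta.

The classical Hamiltonian and the bracket of the kinetic momenta are
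\[
 H=\frac2\lambda\pi_z\pi_w+W,\qquad \{\pi_z,\pi_w\}=\frac i2\lambda B.
\]
In quantum mechanics $\pi_z$ and $\pi_w$ become $-i\hbar\nabla$ and
$-i\hbar\nb$, where $\nabla$ and $\nb$ are the covariant derivatives along
$\partial_z$ and $\partial_w$ in a Hermitian line bundle. Then
\[
 H=-\frac{\hbar^2}\lambda(\nabla\nb+\nb\nabla)+W,\qquad
 \nabla\nb-\nb\nabla=\frac{\lambda B}{2\hbar}.
\]

By an \emph{integral} we mean a real polynomial of degree at most two in the
momenta that Poisson commutes with $H$, respectively a formally self-adjoint
operator of order at most two that commutes with $H$. Its quadratic part is
$a\pi_z^2+b\pi_w^2$ plus a multiple of $\pi_z\pi_w$, where $b=\bar a$. We call
$a$ its \emph{leading coefficient}.

\begin{definition}
The system is \emph{superintegrable} if there is no integral $F$ such that all
integrals are polynomials in $H$ and $F$.
\end{definition}

This condition follows from each of the customary notions of independence for
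$H$ and two further integrals.

\subsection{Determining equations}

The following equations are known in other notation \cite{DGRW,BW,FV}. We derive
them in the form we need. Put
\[
 [f,h]=f_wh_z-f_zh_w=\tfrac i2(f_yh_x-f_xh_y)
\]
and, for holomorphic $a$,
\[
 \A(f)=(a'f+2af_z)_z-(b'f+2bf_w)_w .
\]
In the classical case we set $\hbar=0$.

\begin{lemma}\label{lem:det}
The leading coefficient $a$ of an integral is holomorphic, and locally there is
a real function $\chi$ with
\begin{subequations}\label{eq:det}
\begin{align}
 (\chi_w/\lambda)_w&=\lambda Ba,\qquad(\chi_z/\lambda)_z=\lambda Bb,\label{eq:chi}\\
 \A(\lambda)&=0,\label{eq:killing}\\
 \A(\lambda W)&=[\chi,B],\label{eq:BD}\\
 [\chi,W]&=\tfrac14\hbar^2\A(\lambda B).\label{eq:W}
\end{align}
\end{subequations}
For $\hbar=0$ every solution $(a,\chi)$ comes from a local integral.

An integral with $a=0$ is a constant multiple of $H$ plus an integral of first
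order. The coefficient of $\pi_z$ in the latter is holomorphic and determines it
up to an additive constant.
\end{lemma}

\begin{proof}
In the classical case write
$F=a\pi_z^2+b\pi_w^2+k\pi_z+\bar k\pi_w+\mu$, where $\mu=\mu_0+\mu_1H$. On the
level $H=E$ we have $\pi_z\pi_w=U:=\lambda(E-W)/2$. After multiplication by
$\lambda/2$, the equations of motion are
\[
 \dot z=\pi_w,\qquad\dot\pi_z=U_z+\tfrac i2\lambda B\pi_z
\]
and their conjugates. The coefficients of $\pi_z^3$, $\pi_z^2$, $\pi_z$ and $1$
in $\dot F=0$ give
\begin{gather*}
 a_w=0,\qquad k_w=-i\lambda Ba,\\
 \mu_w=-a'U-2aU_z-\tfrac i2\lambda Bk,\qquad(kU)_z+(\bar kU)_w=0
\end{gather*}
for all $E$. The last equation says that $\lambda k=-i\chi_w$ for a real $\chi$
with $[\chi,W]=0$. The second then becomes \eqref{eq:chi}. The third has a real
solution $\mu$ if and only if $2\A(U)+[\chi,B]=0$, which is \eqref{eq:killing}
and \eqref{eq:BD}.

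In the quantum case write
$-\hbar^{-2}F=a\nabla^2+b\nb^2+\kappa\nabla+\tilde\kappa\nb+\mu$, again with
$\mu=\mu_0+\mu_1H$. Put
\[
 h_\pm=\frac\lambda{2\hbar^2}\Bigl(W\pm\frac{\hbar B}2-E\Bigr),\qquad
 \delta=h_+-h_-=\frac{\lambda B}{2\hbar}.
\]
The equation $H\psi=E\psi$ is equivalent to $\nabla\nb\psi=h_+\psi$ and to
$\nb\nabla\psi=h_-\psi$. Use these to remove all mixed derivatives from
$(\nabla\nb-h_+)F\psi=0$. The coefficients of $\nabla^j\psi$ and $\nb^j\psi$
then give $a_w=b_z=0$ and
\begin{gather*}
 \kappa_w=2a\delta,\qquad\mu_w=\kappa\delta-a'h_+-a(h_++h_-)_z,\\
 \tilde\kappa_z=-2b\delta,\qquad\mu_z=-\tilde\kappa\delta-b'h_--b(h_++h_-)_w,\\
 \mu_{zw}+(a\,\partial_zh_-+\kappa h_-)_z+(b\,\partial_wh_++\tilde\kappa h_+)_w=0.
\end{gather*}
Put $k=\kappa-a'/2$ and $l=\tilde\kappa-b'/2$. Eliminating $\mu_{zw}$ in the two
possible ways yields
\[
 \A(h_\pm)=\pm2\bigl((kh_\pm)_z+(lh_\pm)_w\bigr).
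\]
The coefficients of $E$ give \eqref{eq:killing} and
$(\lambda k)_z+(\lambda l)_w=0$. So $\lambda k=\chi_w/\hbar$ and
$\lambda l=-\chi_z/\hbar$ for some $\chi$, which satisfies \eqref{eq:chi}. The
sum and the difference of the two remaining equations are \eqref{eq:BD} and
\eqref{eq:W}. All four equations persist when $\chi$ is replaced by its real
part.

Finally, let $a=0$. In both cases $k$ is holomorphic, and $d\mu$ does not depend
on $E$, so $\mu_1$ is constant. If the first order terms vanish too, then
$\mu_0$ is constant.
\end{proof}

\subsection{Pencils}

\begin{lemma}\label{lem:pencil}
A superintegrable system has two integrals whose leading coefficients $a_1$ and
$a_2$ are linearly independent over $\R$.
\end{lemma}

\begin{proof}
Suppose that the leading coefficients span a real space of dimension at most
one. If there is no non-constant first order integral, then by
Lemma~\ref{lem:det} all integrals are linear combinations of $1$, $H$ and a
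single $F$.

Otherwise let $F$ be such an integral, with coefficient $k\not\equiv0$ of
$\pi_z$. The leading coefficient of $F^2$ is $k^2$. If $\tilde F$ is another
first order integral, then the symmetrised product of $F$ and $\tilde F$ has
leading coefficient $k\tilde k$, so $\tilde k\in\R k$. Hence all integrals are
linear combinations of $1$, $H$, $F$ and $F^2$.
\end{proof}

We call the real span $\langle a_1,a_2\rangle$ a \emph{pencil} and
\[
 D=a_1b_2-a_2b_1
\]
its \emph{determinant}. The quotient $a_2/a_1$ is holomorphic and not a real
constant, so $D\ne0$ on a dense set. We write $\chi_\alpha$ and $\A_\alpha$ for
the objects belonging to $a_\alpha$, $\alpha=1,2$.

\section{Classical systems}\label{sec:classical}

\subsection{The Jacobian of a pencil}

In this section $\hbar=0$. The classification rests on the following lemma.

\begin{lemma}\label{lem:jacobian}
If $B$ has no zeros, then $[\chi_1,\chi_2]\ne0$ on a dense set.
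\end{lemma}

\begin{proof}
Suppose that $[\chi_1,\chi_2]=0$ on an open set, which we shrink as needed.

\emph{Step 1: Adapted coordinates.}
By \eqref{eq:chi} we may assume $d\chi_1\ne0$. Then $d\chi_2=\tau\,d\chi_1$ for
a real function $\tau$ of $\chi_1$. By \eqref{eq:W}, $W$ is a function of
$\chi_1$ as well. Put $k_\alpha=\chi_{\alpha,w}/\lambda$. By \eqref{eq:chi} the
determinant
\[
 c=a_2k_1-a_1k_2=(a_2-\tau a_1)k_1
\]
is holomorphic. We may assume $c\ne0$, since $a_2/a_1$ is not real on an open
set.

Differentiating $k_2=\tau k_1$ with respect to $w$ gives
$B(a_2-\tau a_1)=\dot\tau k_1^2$, where $\dot\tau=d\tau/d\chi_1$. Hence
$c=\dot\tau k_1^3/B$.

The tensor $c\,\partial_z^3$ does not depend on the coordinate, so we can choose
$z$ with $c=1$. Then $k_1^3$ is real. After multiplying $z$ by a cube root of
unity, $k_1$ is real, which means $\chi_{1,y}=0$. Thus $\chi_1$, $\chi_2$ and $W$
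depend on $x$ alone.

Put $s_\alpha(x)=\chi_{\alpha,w}$ and $\Sigma=s_1s_2'-s_2s_1'$. Then $s_1\ne0$.
The equations $c=1$ and $(s_1/\lambda)_w=\lambda Ba_1$ read
\begin{equation}\label{eq:lambdaB}
 \lambda=s_1a_2-s_2a_1,\qquad B=\frac\Sigma{2\lambda^3}.
\end{equation}
In particular $\Sigma\ne0$.

\emph{Step 2: Separation of variables.}
Since $\lambda$ is real, $\im a_\alpha=\nu s_\alpha$ for a real function $\nu$.
These two functions are harmonic:
\[
 s_\alpha''\nu+2s_\alpha'\nu_x+s_\alpha(\nu_{xx}+\nu_{yy})=0.
\]
Eliminating the last term gives $\Sigma'\nu+2\Sigma\nu_x=0$. Therefore
\[
 \im a_\alpha=e_\alpha(x)Y(y),\qquad e_\alpha=|\Sigma|^{-1/2}s_\alpha,
\]
for some function $Y$. It does not vanish identically, since otherwise $a_1$ and
$a_2$ would be real constants. Harmonicity now implies $Y''=-\kappa Y$ for a
constant $\kappa$.

Let $\mathcal E$ be the space of complex solutions of $f'''+\kappa f'=0$. The
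Cauchy--Riemann equations give $\partial_ya_\alpha=-e_\alpha'Y+ie_\alpha Y'$. So
for each fixed $x$, the functions $a_\alpha$, $b_\alpha$, $\lambda$ and all their
derivatives belong to $\mathcal E$. Moreover
\[
 \lambda_y=-(s_1e_2'-s_2e_1')Y=-|\Sigma|^{-1/2}\Sigma\,Y\not\equiv0.
\]

\emph{Step 3: The potential.}
Fix $x$. As $W$ does not depend on $y$, the function $\A_1(\lambda W)$ is a sum
of products of two elements of $\mathcal E$. By \eqref{eq:BD} and
\eqref{eq:lambdaB} it equals
\[
 [\chi_1,B]=-is_1B_y=\tfrac32is_1\Sigma\,\frac{\lambda_y}{\lambda^4}.
\]
So $\lambda_y/\lambda^4$ extends to an entire function of $y$, and $\lambda$ has
no complex zero. A non-constant element of $\mathcal E$ without zeros has the
form $Ce^{\omega y}$ with $\omega^2=-\kappa\ne0$. But then $\lambda_y/\lambda^4$
is a non-zero multiple of $e^{-3\omega y}$, whereas products of two elements of
$\mathcal E$ involve only $e^{j\omega y}$ with $|j|\le2$. This is a
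contradiction.
\end{proof}

\subsection{Classification}

We can now prove our first main result.

\begin{theorem}\label{thm:classical}
Suppose that a classical system with $B\not\equiv0$ on a connected Riemannian
surface is superintegrable. Then $B$, $W$ and $\K$ are constant.
\end{theorem}

\begin{proof}
Choose a pencil by Lemma~\ref{lem:pencil} and work on the set where $B\ne0$. By
Lemma~\ref{lem:jacobian}, a function $f$ with $[\chi_1,f]=[\chi_2,f]=0$ is
locally constant there. By \eqref{eq:W} this applies to $W$. Then
\eqref{eq:killing} and \eqref{eq:BD} show that it applies to $B$. Since $M$ is
connected, $B$ is a non-zero constant on all of $M$, and $W$ is constant.

Put $k=\chi_w/\lambda$ and $f=\chi_{zw}/\lambda=k_z+k(\log\lambda)_z$. From
\eqref{eq:chi} and $(\log\lambda)_{zw}=-\lambda\K/2$ we obtain
\[
 f_w=B(a'\lambda+2a\lambda_z)-\tfrac12\K\chi_w
\]
and the conjugate equation. Cross-differentiation gives
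$[\chi,\K]=2B\A(\lambda)=0$. Hence $\K$ is constant too.
\end{proof}

\begin{remark}
The converse holds locally and is well known. If $B$, $W$ and $\K$ are constant,
then each of the three local Killing fields gives a first order integral, in
classical as well as in quantum mechanics.
\end{remark}

\section{The magnetic fields of a planar pencil}\label{sec:fields}

In the quantum case $W$ need not be a function of $\chi$, and the argument above
does not apply. From now on $M$ is open in the Euclidean plane and $\lambda=1$.

\subsection{Derivation}

Equation~\eqref{eq:killing} now says $a''=b''$. So $a$ is a polynomial of degree
at most two in which the coefficient of $z^2$ is real. Equation~\eqref{eq:chi}
implies $(aB)_{zz}=(bB)_{ww}$, that is,
\begin{equation}\label{eq:B}
 aB_{zz}-bB_{ww}+2(a'B_z-b'B_w)=0.
\end{equation}
With $3/2$ in place of $2$, this is the Bertrand--Darboux condition studied in
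\cite{KS}.

We regard rational functions of $z$ and $w$ as functions on $\C^2$. On them, a
bar exchanges $z$ and $w$ and conjugates the coefficients. By Cramer's rule,
every member of the pencil satisfies $a'=pa+qb$ and $b'=\bar qa+\bar pb$, where
\[
 p=\frac{D_z}D,\qquad q=\frac{a_1a_2'-a_2a_1'}D.
\]
Put $m=q_z+pq$. Expressing $\partial_wa'=0$, $a''=b''$ and $\partial_wa''=0$ in
terms of $a$ and $b$, we find
\begin{equation}\label{eq:pq}
 p_w=-q\bar q,\qquad q_w=-q\bar p,\qquad p_z+p^2=\bar m,\qquad
 \bar m_w=-m\bar q,
\end{equation}
together with the conjugate identities. Finally put
\[
 I=3\bar mq+pm-2p^2q-2\bar pq\bar q.
\]

\begin{lemma}\label{lem:prolong}
On a disc where $D\ne0$, every smooth solution of \eqref{eq:B} for $a_1$ and
$a_2$ is analytic and can be continued along all paths in $\C^2\setminus\{D=0\}$.
The solution space has dimension at most four. If $I\not\equiv0$, it has
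dimension at most two.
\end{lemma}

\begin{proof}
Put $s=B_{zw}$. Solving \eqref{eq:B} and differentiating with the help of
\eqref{eq:pq} gives
\begin{equation}\label{eq:closed}
 B_{zz}=2(\bar qB_w-pB_z),\qquad
 s_z=2\bigl(3q\bar qB_z+(\bar m-3\bar p\bar q)B_w-ps\bigr),
\end{equation}
and the conjugate equations for $B_{ww}$ and $s_w$. This is a closed linear
system for $(B,B_z,B_w,s)$ whose coefficients are holomorphic where $D\ne0$,
which proves all but the last statement.

Differentiating once more, we get
\begin{align*}
 \tfrac12\partial_ws_z=(4q\bar q+2p\bar p)s
 &+(5\bar mq-2pm+6p^2q-12\bar pq\bar q)B_z\\
 &+(12\bar p^2\bar q-4m\bar q-5\bar p\bar m-6pq\bar q)B_w.
\end{align*}
This must agree with the conjugate expression for $\frac12\partial_zs_w$, whence
$IB_z=\bar IB_w$. At a point where $I\ne0$, this relation and its
$w$-derivative determine $B_z$ and $s$ from $B_w$.
\end{proof}

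In the notation of \cite[Section~3.1]{KS} we have $C_{11}=-p$, $C_{12}=\bar q$,
$C_{21}=q$ and $C_{22}=-\bar p$. The equations $I=\bar I=0$ are then the two
cubic conditions that define the variety of superintegrable systems. We use the
following consequence of their solution.

\begin{proposition}[{\cite[Lemma~4.1 and Proposition~4.3]{KS}}]\label{prop:KS}
If $I\equiv0$, then $D$ is a product of linear factors. If moreover
$D=zw\,L$, where the linear factor $L$ involves both $z$ and $w$, then
$L(0,0)=0$.
\end{proposition}

\subsection{Solution}

We say that a pencil has a \emph{common axis} if, after a Euclidean motion, all
its members have real coefficients. We say that it has a \emph{common focus} if
its members have a common zero.

\begin{lemma}\label{lem:poly}
If a pencil has neither a common axis nor a common focus, then every solution of
\eqref{eq:B} is a polynomial.
\end{lemma}

\begin{proof}
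Every pencil contains a non-zero member of degree at most one. After a motion we
may assume that $a_1=1$, or that $a_1=z$ and the pencil contains no non-zero
constant. We claim that no irreducible component of $D=0$ is characteristic for
the equation \eqref{eq:B} belonging to $a_1$.

If $a_1=1$, the characteristic curves are the lines $x=\text{const}$ and
$y=\text{const}$. Here $D=-2i\im a_2$ is a multiple of a real polynomial that is
affine in $x$ and in $y$ separately. Such a line can therefore be a component
only if it is real and $a_2$ is real on it. In that case it is a common axis.

If $a_1=z$, we can take $a_2=cz^2+i\varepsilon z+A$ with real
$(c,\varepsilon)\ne(0,0)$. Then
\[
 D=czw(w-z)-2i\varepsilon zw+\bar Az-Aw.
\]
The characteristic curves solve $z\,dw^2=w\,dz^2$. They are the lines $z=0$,
$w=0$, $z=w$ and the parabolas $(z-w)^2-2C(z+w)+C^2=0$. A parabola is not a
component, because $(z-w)^2$ does not divide the top degree part of $D$. The
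first two lines are components only if $A=0$, which gives a common focus. The
third is a component only if $\varepsilon=0$ and $A\in\R$, which gives a common
axis. This proves the claim.

Outside a finite set $Z$, the reduced curve $D=0$ is thus smooth and
non-characteristic. Near such a point choose coordinates $(f,u)$ in which it is
$f=0$. Take the Cauchy data of any branch of $B$ on a disc $f=f_0\ne0$,
$|u|<\rho$. For a linear equation, the Cauchy--Kovalevskaya theorem gives a
solution on a polydisc whose size depends neither on the data nor on $f_0$.
Taking $f_0$ small, we see that the branch extends across $f=0$. (This is
Zerner's argument, see \cite[Section~9.4]{Hormander}.) As $\C^2\setminus Z$ is
simply connected, $B$ is single-valued there, and it is entire by Hartogs'
theorem.

In both cases above, $p$ and $q$ are rational functions of degree at most $-1$,
and $m$ has degree at most $-2$. Consider the lines $t\mapsto(tz_0,tw_0)$, with
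$(z_0,w_0)$ in a small ball on whose closure the top degree part of $D$ has no
zero. By \eqref{eq:closed}, the vector $(B_z,B_w,ts)$ solves a linear equation
in $t$ whose coefficients are uniformly $O(1/|t|)$. So $dB$ has uniformly
polynomial growth on these lines. Its homogeneous components of high degree
vanish on the ball, and hence identically.
\end{proof}

\begin{proposition}\label{prop:fields}
Let $B$ be a real non-constant solution of \eqref{eq:B} for a pencil. After a
Euclidean motion, one of the following holds.
\begin{enumerate}
\item $B$ is a polynomial.
\item All members of the pencil have real coefficients. Near some point of the
line $y=0$, a branch of $B$ is $\beta y^{-3}$ plus a holomorphic function, with
$\beta\ne0$.
\item The pencil is $\langle z,iz\rangle$ or
$\langle z,z^2+i\varepsilon z\rangle$ with $\varepsilon\in\R$, and
\[
 B=\beta_0+\frac{\beta_1+\beta_2z+\bar\beta_2w}{zw},\qquad
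 \beta_0,\beta_1\in\R,\quad(\beta_1,\beta_2)\ne(0,0).
\]
For the second pencil $\beta_2=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:poly} we may assume that there is a common axis or a common
focus. Up to motions, a pencil with a common axis is $\langle1,z\rangle$,
$\langle1,z^2\rangle$ or $\langle z,z^2+A\rangle$ with $A\in\R$. One with a
common focus is $\langle z,iz\rangle$ or
$\langle z,z^2+i\varepsilon z\rangle$. These pencils are listed in
Table~\ref{tab:fields}.

The functions in the table solve \eqref{eq:B}. This is checked by substitution,
except for
\[
 \Phi(x,y)=\int_x^\infty\frac{du}{(u^2+y^2)^2}.
\]
For the pencil $\langle z,z^2\rangle$ the equations \eqref{eq:B} are equivalent
to
\[
 r^2B_{xy}+4yB_x=0,\qquad y(B_{xx}-B_{yy})-2xB_{xy}-4B_y=0,
\]
where $r^2=zw$. Since $\Phi_x=-r^{-4}$, the function $\Phi$ satisfies the first
equation and the $x$-derivative of the second. The left hand side of the second
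tends to zero as $x\to\infty$, so $\Phi$ satisfies it as well.

By Lemma~\ref{lem:prolong} the first four rows are complete. In the last two
rows $I\not\equiv0$ by Proposition~\ref{prop:KS}, so these are complete too.

The function $\Phi$ is holomorphic near the positive $x$-axis. Continued through
$y>0$, it differs from $\frac\pi2y^{-3}$ by a holomorphic function near the
negative $x$-axis. Hence we are in case (ii) whenever $B$ involves $y^{-3}$ or
$\Phi$, and after a rotation also when it involves $x^{-3}$. The remaining
entries fall under (i) or (iii).
\end{proof}

\section{Quantum systems}\label{sec:quantum}

\subsection{Elimination of the potential}

By \eqref{eq:B}, Equations~\eqref{eq:BD} and \eqref{eq:W} become
\begin{gather}
 2(a_\alpha W_{zz}-b_\alpha W_{ww})+3(a_\alpha'W_z-b_\alpha'W_w)
 =[\chi_\alpha,B],\label{eq:Q1}\\
 [\chi_\alpha,W]=R_\alpha:=-\tfrac14\hbar^2(a_\alpha'B_z-b_\alpha'B_w).
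 \label{eq:Q2}
\end{gather}
Put $J=[\chi_1,\chi_2]$. Applying Cramer's rule to \eqref{eq:Q2} gives
\begin{equation}\label{eq:dW}
 J\,dW=R_1\,d\chi_2-R_2\,d\chi_1.
\end{equation}
By \eqref{eq:chi}, all third derivatives of $\chi_\alpha$ are given in terms of
$B$, so $\chi_\alpha$ can be continued analytically together with $B$. If
$J\not\equiv0$, substituting \eqref{eq:dW} into \eqref{eq:Q1} yields analytic
identities between $B$, $\chi_1$ and $\chi_2$, which persist under continuation.
We show that they fail in each case of Proposition~\ref{prop:fields}.

\begin{lemma}\label{lem:i}
Case (i) does not occur.
\end{lemma}

\begin{proof}
Let $B$ have degree $d\ge1$, and denote top degree parts by a circle. Choose the
basis of the pencil so that $a_1^\circ$ and $a_2^\circ$ are linearly independent
over $\R$, with degrees $d_1\le d_2$. By \eqref{eq:chi}, $\chi_\alpha$ is a
polynomial of degree $d+d_\alpha+2$. The top degree parts satisfy \eqref{eq:chi}
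and \eqref{eq:B}.

According to Table~\ref{tab:fields}, the pencils $\langle z,iz\rangle$ and
$\langle z,z^2\rangle$ admit no non-constant polynomial field. So $d_1=0$, and we
may assume $a_1=1$. Then $\partial_x\partial_y\chi_1^\circ=0$, which means
\[
 \chi_1^\circ=Cx^n+C'y^n,\qquad n=d+2\ge3.
\]

Suppose that $[\chi_1^\circ,\chi_2^\circ]=0$. By Euler's identity,
$(\chi_1^\circ)^{n+d_2}$ is then proportional to $(\chi_2^\circ)^n$. If $d_2=0$,
this makes $a_2$ a real multiple of $a_1$, which is excluded.

If $d_2\in\{1,2\}$, then the multiplicity $j$ of any linear factor of
$\chi_1^\circ$ satisfies $n\mid jd_2$, so $j\ge2$. Hence $CC'=0$, and
$\chi_1^\circ$ and $\chi_2^\circ$ depend on only one of $x$ and $y$. Now
\eqref{eq:chi} gives $a_2^\circ=b_2^\circ$, which is impossible for $d_2>0$.

Therefore $[\chi_1^\circ,\chi_2^\circ]\ne0$, and $J$ has degree $2d+d_1+d_2+2$.
Since $\deg R_\alpha\le d+d_\alpha-2$, Equation~\eqref{eq:dW} shows that $W_z$
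and $W_w$ are rational of degree at most $-3$. The left hand side of
\eqref{eq:Q1} then has negative degree. This forces
$[\chi_\alpha^\circ,B^\circ]=0$ for $\alpha=1,2$. As $B^\circ$ is not constant,
we get $[\chi_1^\circ,\chi_2^\circ]=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ii}
Case (ii) does not occur.
\end{lemma}

\begin{proof}
Let $a=c_2z^2+c_1z+c_0$ have real coefficients. For the field $\beta y^{-3}$,
Equation~\eqref{eq:chi} is solved by $-2\beta(a(x)+c_2y^2)/y$. So near the given
point, $\chi_\alpha$ is $-2\beta a_\alpha(x)/y$ plus a holomorphic function.
Consequently
\[
 J=2i\beta^2(a_1'a_2-a_1a_2')(x)\,y^{-3}+O(y^{-2})
\]
has a pole of order exactly three along $y=0$.

We have $R_\alpha=O(y^{-4})$ and $d\chi_\alpha=O(y^{-2})$. By \eqref{eq:dW}, $dW$
is meromorphic with a pole of order at most three. The left hand side of
\eqref{eq:Q1} is therefore $O(y^{-4})$. The right hand side is
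\[
 -3i\beta^2a_\alpha'(x)\,y^{-5}+O(y^{-4}).
\]
So $a_1$ and $a_2$ are both real constants, contrary to their independence.
\end{proof}

\begin{lemma}\label{lem:iii}
Case (iii) does not occur.
\end{lemma}

\begin{proof}
Put $N=\beta_1+\beta_2z$ and write $a_\alpha=ze_\alpha(z)$, where $e_1=1$ and
$e_2$ is $i$ or $z+i\varepsilon$. Each product $e_\alpha N$ is affine in $z$, so
\eqref{eq:chi} gives
\[
 \chi_\alpha=e_\alpha Nw\log w+\bar e_\alpha\bar Nz\log z+\text{polynomial}.
\]
The function $\ell=\log w$ is transcendental over $\C(z,w,\log z)$. We measure
rational functions of $\ell$ over this field by their degree in $\ell$, which
differentiation does not increase.

We claim that $\deg J\ge1$. If $e_2=z+i\varepsilon$, the coefficient of $\ell^2$
in $J$ is $\beta_1^2w\ne0$. If $e_2=i$, then $J=[\chi_1,\chi_2-i\chi_1]$, and the
coefficient of $\ell$ in $J$ is $-2i$ times
\[
 [Nw,\ \bar Nz\log z+\text{polynomial}].
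\]
For $\beta_1\ne0$, the coefficient of $\log z$ in this bracket is
$\beta_1(\beta_1+\beta_2z+\bar\beta_2w)\ne0$. For $\beta_1=0$, bracketing with
$Nw$ is the operator $\beta_2(z\partial_z-w\partial_w)$, and the result is a
polynomial in which $zw$ has coefficient $|\beta_2|^2\ne0$. This proves the
claim.

As $\deg R_\alpha\le0$ and $\deg d\chi_\alpha\le1$, Equation~\eqref{eq:dW} gives
$\deg dW\le0$. So the left hand side of \eqref{eq:Q1} has degree at most zero.
For $\alpha=1$, however, the coefficient of $\ell$ on the right hand side is
\[
 [Nw,B]=\frac{N(\beta_2z-\beta_1-\bar\beta_2w)}{z^2w}\ne0.\qedhere
\]
\end{proof}

\subsection{Classification}

Together, these lemmas give our second main result.

\begin{theorem}\label{thm:quantum}
Let $\hbar>0$. Suppose that a quantum system with $B\not\equiv0$ on a connected
open subset of the Euclidean plane is superintegrable. Then $B$ and $W$ are
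constant.
\end{theorem}

\begin{proof}
Choose a pencil by Lemma~\ref{lem:pencil}. By Proposition~\ref{prop:fields} and
Lemmas~\ref{lem:i} to~\ref{lem:iii}, $B$ is constant on every disc where
$D\ne0$. These discs cover a dense set, so $B$ is a non-zero constant.

Then $\A(B)=0$, and \eqref{eq:det} coincides with the classical system. By
Lemma~\ref{lem:det}, the pairs $(a_\alpha,\chi_\alpha)$ come from local classical
integrals, so Lemma~\ref{lem:jacobian} applies. Since
$[\chi_1,W]=[\chi_2,W]=0$, the potential is constant.
\end{proof}

\subsection{Necessity of the hypotheses}\label{sec:limits}

\begin{remark}\label{rem:hodge}
Theorem~\ref{thm:quantum} does not extend to curved surfaces. This follows from
the factorisation method of Ferapontov and Veselov \cite{FV}.

Let $\Delta=\lambda^{-1}\partial_z\partial_w$. A Killing tensor gives a formally
self-adjoint operator
\[
 F=a\partial_z^2+\tfrac12a'\partial_z+b\partial_w^2+\tfrac12b'\partial_w+\mu\Delta
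\]
commuting with $\Delta$. Since $b$ depends only on $w$, there is a second order
operator $F'$ with the same leading coefficient such that
$\partial_zF=F'\partial_z$. Likewise $\partial_z\Delta=\Delta'\partial_z$ for
$\Delta'=\partial_z\circ\lambda^{-1}\partial_w$. Hence $F'$ commutes with
$\Delta'$. It is formally self-adjoint on $(1,0)$-forms, because $F'\Delta'$ is a
constant multiple of $\partial F\partial^*$.

Up to a constant factor, $\Delta'$ is the Hodge Laplacian on $(1,0)$-forms. This
is a magnetic Hamiltonian with $B=\pm\hbar\K$. On a Koenigs surface of
non-constant curvature it has a pencil of integrals and a non-constant field.
\end{remark}

\begin{remark}
Theorem~\ref{thm:classical} does not extend to integrals of higher degree, even
in the plane. Define $A(x)$ by $x=A+A^3$ and consider, in canonical momenta,
\[
 H=\tfrac12(p_x^2+p_y^2)-p_yA(x).
\]
The magnetic field $A'(x)$ is not constant. The functions $p_y$ and
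$h=p_x^2-2p_yA$ are conserved, and along trajectories
\[
 \frac{dy}{dp_x}=\frac{(p_y-A)(1+3A^2)}{p_y},\qquad A=\frac{p_x^2-h}{2p_y}.
\]
Integrating with respect to $p_x$ and multiplying by $p_y^4$ gives a conserved
polynomial in the momenta. It depends on $y$, so it is independent of $p_y$ and
$H$.
\end{remark}

\appendix
\section{Table}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
pencil & $D(z,w)$ & basis of magnetic fields & class in \cite{KS}\\
\midrule
$\langle1,z\rangle$ & $w-z$ & $1,\ x,\ 5x^2+y^2,\ y^{-3}$ & $(0,1,0)$\\
$\langle1,z^2\rangle$ & $w^2-z^2$ & $1,\ r^2,\ x^{-3},\ y^{-3}$ & $(0,11,0)$\\
$\langle z,z^2\rangle$ & $zw(w-z)$ & $1,\ r^{-2},\ y^{-3},\ \Phi$ & $(1,1,1)$\\
$\langle z,iz\rangle$ & $-2izw$ & $1,\ r^{-2},\ xr^{-2},\ yr^{-2}$ & $(1,0,1)$\\
\midrule
$\langle z,z^2+A\rangle$ & $(w-z)(zw-A)$ & $1,\ y^{-3}$ & none\\
$\langle z,z^2+i\varepsilon z\rangle$ & $zw(w-z-2i\varepsilon)$ & $1,\ r^{-2}$ & none\\
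\bottomrule
\end{tabular}
\bigskip
\caption{Solutions of \eqref{eq:B} for the pencils with a common axis or a
common focus. The constants $A$ and $\varepsilon$ are real and non-zero.}
\label{tab:fields}
\end{table}

\end{document}
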